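\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Covering simple polygons with diagonal guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sharp art gallery theorem for diagonal guards:
$\lfloor\frac{3n+1}{10}\rfloor$ diagonals are always sufficient and sometimes
necessary to cover a simple polygon with $n\ge 4$ vertices.
\end{abstract}

\section{Introduction}

An art gallery theorem gives the worst-case number of guards of a given kind
that are needed to watch a polygon with $n$ vertices. Two points of a polygon
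\emph{see} each other if the segment joining them lies in the polygon. For
guards standing at points, the answer is $\lfloor\frac n3\rfloor$ by a theorem
of Chv\'atal~\cite{chvatal}.

\medskip

A guard who patrols a closed segment sees every point that is visible from some
point of the segment. There are three classical versions of this model, see the
surveys~\cite{book,shermer,urrutia}. An \emph{edge guard} patrols an edge. A
\emph{diagonal guard} patrols a diagonal, that is, a segment between two
vertices whose relative interior lies in the interior of the polygon. A
\emph{mobile guard} may patrol either. (Some authors also use the name diagonal
guard for the last notion. We follow the terminology of~\cite{cannon}.) The
mobile case was settled in 1983.

\begin{theorem}[O'Rourke~\cite{orourke}]
A simple polygon with $n\ge4$ vertices can be covered by
$\lfloor\frac n4\rfloor$ mobile guards, and this bound is sharp.
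\end{theorem}

Toussaint conjectured that $\lfloor\frac n4\rfloor$ edge guards suffice when $n$
is large, see~\cite{book}. Shermer~\cite{shermer-edge} proved that
$\lfloor\frac{3n}{10}\rfloor$ edge guards suffice for all but three values
of~$n$.

\medskip

We study the remaining version. For $n\ge4$, let $g(n)$ be the smallest integer
such that every simple polygon with $n$ vertices can be covered by $g(n)$
diagonal guards. To our knowledge, the following bounds from 1992 have not been
improved (see also~\cite{cannon}).

\begin{theorem}[Shermer~\cite{shermer}]\label{thm:shermer}
For $n\ge 7$ we have
$\lfloor\frac{2n+2}{7}\rfloor\le g(n)\le\lfloor\frac{n-1}{3}\rfloor$.
\end{theorem}

\paragraph{Contribution.}
We close this gap. Neither of the two constants is the correct one.

\begin{theorem}\label{thm:main}
For every $n\ge4$ we have $g(n)=\lfloor\frac{3n+1}{10}\rfloor$.
\end{theorem}

Thus the lower bound of Theorem~\ref{thm:shermer} is exact for $7\le n\le22$,
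and it is first exceeded by a polygon with $23$ vertices that needs $7$ guards.
Theorem~\ref{thm:main} follows from two statements: the upper bound is a special
case of Theorem~\ref{thm:labelled}, and the lower bound is
Theorem~\ref{thm:lower}. Although the constant $\frac3{10}$ also appears in
Shermer's bound for edge guards, that bound concerns a different set of patrols,
and we do not use it.

\medskip

As in~\cite{chvatal,orourke}, the upper bound is proved by cutting off a part of
the polygon along a diagonal and applying induction to the rest. Those proofs
depend only on the graph of a triangulation, whereas ours also keeps track of
angles. We give weights to the vertices so that a guarded vertex becomes lighter
when a cut makes it convex. This can happen only once at each vertex, and the
released weight pays for the configurations in which a reflex vertex blocks a
useful diagonal.

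\section{Preliminaries and labelled polygons}\label{sec:prelim}

A \emph{polygon} is a closed region bounded by a simple closed polygonal curve.
We allow vertices with a straight angle, and we call a vertex \emph{convex} if
its interior angle is less than $\pi$. An \emph{ear} is a triangle $utv$ spanned
by three consecutive vertices such that $uv$ is a diagonal; its \emph{tip}
is~$t$. Every polygon can be triangulated by diagonals, and every polygon with
at least four vertices has an ear~\cite{meisters,book}. If two adjacent
triangles of a triangulation form a quadrilateral whose angles are all less than
$\pi$, then both diagonals of the quadrilateral are diagonals of the polygon.

To make the induction work, we record the effect of earlier cuts by labels.

\begin{definition}\label{def:labelled}
In a \emph{labelled polygon}, every vertex is \emph{plain}, \emph{marked}, or a
\emph{lamp}, and some of the edges are \emph{usable}. Every marked vertex must
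be incident on a usable edge. A \emph{guard} is a diagonal or a usable edge. A
set $X$ of guards is a \emph{solution} if
\begin{itemize}
\item every marked vertex is an endpoint of a member of $X$, and
\item every point of the polygon is seen by a member of $X$ or by a lamp.
\end{itemize}
The \emph{weight} of a vertex $v$ is
\[
w(v)=\begin{cases}
9&\text{if $v$ is marked,}\\
1&\text{if $v$ is a convex lamp,}\\
3&\text{otherwise,}
\end{cases}
\]
and $w(P)$ denotes the total weight of the vertices of $P$.
\end{definition}

\begin{theorem}\label{thm:labelled}
Let $P$ be a labelled polygon that has at least four vertices or has a usable
edge. Then $P$ has a solution $X$ with $10|X|\le w(P)+1$.
\end{theorem}

If every vertex is plain and no edge is usable, then $w(P)=3n$, and we obtain
the upper bound of Theorem~\ref{thm:main}.

\begin{observation}\label{obs:triangle}
Theorem~\ref{thm:labelled} holds for triangles.
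\end{observation}
\begin{proof}
Let $m$ be the number of marked vertices. If $m=0$, then either there is a lamp
and no guard is needed, or $w(P)=9$ and one usable edge is a solution. If
$m\in\{1,2\}$, then $m$ guards suffice and $w(P)\ge 8m+3\ge10m-1$. If $m=3$,
then $w(P)=27$, and two guards suffice because a usable edge contains two marked
vertices.
\end{proof}

Our only geometric tool follows the view from the tip of an ear through a
sequence of triangles.

\begin{definition}\label{def:beam}
Let $utv$ be an ear of $P$. Its \emph{beam} is the closed convex cone $K$
bounded by the rays from $t$ through $u$ and $v$. The beam \emph{crosses} a
segment $d$ if
\begin{itemize}
\item each of the two rays meets $d$ in a single point, which is $u$, $v$, or a
relative interior point of $d$, and
\item the triangle that $d$ cuts off from $K$ contains the ear and lies in $P$.
\end{itemize}
A point \emph{sees the ear} if it sees every point of $utv$. A segment sees the
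ear if it contains such a point.
\end{definition}

For example, the beam crosses $uv$.

\begin{lemma}\label{lem:beam}
Suppose that the beam $K$ of the ear $utv$ crosses the segment $pq$.
\begin{enumerate}[label=(\alph*)]
\item The segment $pq$ sees the ear.
\item If $pq$ is an edge of $P$ and $p\in\{u,v\}$, then $p$ is convex.
\item Let $pqr\subseteq P$ be a triangle such that the line $pq$ separates $r$
from $t$. If $r\in K$, then $r$ sees the ear. Otherwise both rays leave the
triangle through the same side, $pr$ or $qr$, and the beam crosses that side.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be the triangle that $pq$ cuts off from $K$. Part~(a) holds because $T$
is convex. In part~(b), the two sides of $T$ at $p$ run along the two edges at
$p$, so $P$ and $T$ have the same angle there.

For part~(c), a segment from the ear to a point of $K\cap pqr$ stays in $K$.
Hence it meets the line $pq$ within the segment $pq$, and it lies in
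$T\cup pqr$. This settles the case $r\in K$. The cone $K$ splits the rest of the
open half-plane beyond $pq$ into two convex parts, one next to $p$ and one next
to $q$. Suppose that $r$ is in the part next to $q$. Then $qr$ avoids the
interior of $K$, and each ray meets $pr$ in a relative interior point or in $p$.
The latter is possible only if $p\in\{u,v\}$. The triangle that $pr$ cuts off
from $K$ is $T\cup(K\cap pqr)$, so the beam crosses $pr$. The other case is
symmetric.
\end{proof}

\section{Pockets, plans, and credit}\label{sec:pockets}

The following assumption is in force in Sections~\ref{sec:pockets}
to~\ref{sec:cover} and in Appendix~\ref{app}.

\begin{assumption}\label{ass}
The labelled polygon $P$ is a counterexample to Theorem~\ref{thm:labelled} with
the fewest vertices.
\end{assumption}

By Observation~\ref{obs:triangle}, $P$ has at least four vertices. Weights,
convexity and visibility refer to $P$ unless we say otherwise.

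\begin{definition}
A diagonal $xy$ cuts $P$ into two polygons, which we call \emph{pockets}. Their
\emph{mouth} is $xy$, their \emph{ends} are $x$ and $y$, and their other
vertices are \emph{inner}.
\end{definition}

\begin{definition}\label{def:plan}
A \emph{plan} for a pocket $Q$ is a set $X$ of guards contained in $Q$, possibly
including the mouth, such that every marked inner vertex is an endpoint of a
member of $X$. The \emph{credit} of the plan is
\[
\kappa(X)=\sum_{v\text{ inner}}w(v)-10|X|.
\]
The plan \emph{covers} the points of $Q$ that are seen by a member of $X$, by a
lamp, or by a marked vertex. It is \emph{complete} if it covers all of $Q$. It
\emph{serves} a vertex if that vertex is a lamp or an endpoint of a member
of~$X$. The \emph{bonus} of an end $v$ is
\[
\beta(v)=\begin{cases}
6&\text{if $v$ is served and marked,}\\
2&\text{if $v$ is served and not marked, and the angle of $Q$ at $v$ is at least $\pi$,}\\
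0&\text{otherwise.}
\end{cases}
\]
\end{definition}

The next lemma says that no pocket can pay for its own guards.

\begin{lemma}\label{lem:cut}
Let $X$ be a plan for a pocket $Q$ with ends $x$ and $y$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is complete, then $\kappa(X)+\beta(x)+\beta(y)<0$.
\item If $x$ is plain and sees every point of $Q$ that $X$ does not cover, then
$\kappa(X)+\beta(y)<6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P'$ be the other pocket with mouth $xy$. It inherits the labels of $P$, and
we declare its edge $xy$ usable.

For~(a), turn each served end into a lamp. This lowers the weight of a served
marked end by at least $6$. A served unmarked end at which $Q$ has angle at
least $\pi$ has weight $3$ in $P$ and weight $1$ in $P'$. No weight increases.
By Assumption~\ref{ass}, $P'$ has a solution $X'$ with $10|X'|\le w(P')+1$.
Every marked vertex of $P$ is an endpoint of a member of $X\cup X'$, and so is
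every new lamp. Hence $X\cup X'$ is a solution of $P$, and
\[
10|X\cup X'|\le w(P)+1-\kappa(X)-\beta(x)-\beta(y).
\]
Since $P$ is a counterexample, (a) follows.

For~(b), treat $y$ as before, but make $x$ a marked vertex of $P'$. This is
allowed because $xy$ is usable, and it raises the weight of $x$ by $6$. Now $x$
is an endpoint of a member of $X'$, so $X\cup X'$ is again a solution of $P$.
The displayed inequality holds with $-6$ in place of $\beta(x)$.
\end{proof}

\begin{definition}\label{def:children}
Triangulate a pocket $Q$ with mouth $xy$, and let $xcy$ be the triangle on the
mouth. We call $c$ the \emph{apex}. The \emph{children} $Q_1$ and $Q_2$ are the
pockets in $Q$ with mouths $xc$ and $cy$, and $x$ and $y$ are their \emph{outer}
ends. If $xc$ or $cy$ is an edge of $P$, then the corresponding child is that
edge, and we call it \emph{trivial}. A trivial child has the empty plan, which
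is regarded as complete and has credit~$0$.
\end{definition}

If $c$ is not marked, then the union of plans $X_1$ and $X_2$ of the children is
a plan for $Q$, and its credit is $\kappa(X_1)+\kappa(X_2)+w(c)$.

\section{Classifying the pockets}\label{sec:types}

Lemma~\ref{lem:cut} leaves room for only a few kinds of pockets. We list the
vertices of a pocket in boundary order from one end to the other, in either
direction.

\begin{definition}\label{def:types}
A pocket is \emph{regular} if it has one of the following five types, see
Figure~\ref{fig:types}.
\begin{itemize}
\item A \emph{plain ear} is an ear with three plain vertices.
\item A \emph{marked ear} is an ear with a marked tip.
\item A \emph{hook} is a pocket $x,z,a,t,y$ with diagonals $xa$ and $ay$, such
that $z$ is marked, $xz$ is usable, and $aty$ is a plain ear whose beam crosses
$xy$. We call $x$ the \emph{hub}, and $\{xz\}$ the \emph{basic plan}.
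\item An \emph{arch} is a pocket $x,z,a,t,b,z',y$ with diagonals $xa$, $ab$,
$xb$ and $by$, such that $z$ and $z'$ are marked, $xz$ and $z'y$ are usable, and
$atb$ is a plain ear whose beam crosses $xy$. Its \emph{basic plan} is
$\{xz,z'y\}$.
\item A \emph{sealed pocket} has a complete plan of credit at least $-2$ that
serves both ends.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (2.6,2.6)--(1.3,0)--(3,0)--cycle;
\draw (0,0)--(0.3,1.6)--(1.8,1)--(2.6,2.6)--(3,0);
\draw[line width=2pt] (0,0)--(0.3,1.6);
\draw[dashed] (0,0)--(3,0);
\draw[dotted] (0,0)--(1.8,1)--(3,0);
\node[below] at (0,0) {$x$}; \node[above] at (0.3,1.6) {$z$};
\node at (1.7,1.3) {$a$}; \node[above] at (2.6,2.6) {$t$};
\node[below] at (3,0) {$y$};
\begin{scope}[xshift=5.5cm]
\fill[gray!20] (2.5,2.6)--(1.6875,0)--(3.3125,0)--cycle;
\draw (0,0)--(0.3,1.6)--(2,1)--(2.5,2.6)--(3,1)--(4.7,1.6)--(5,0);
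\draw[line width=2pt] (0,0)--(0.3,1.6) (4.7,1.6)--(5,0);
\draw[dashed] (0,0)--(5,0);
\draw[dotted] (0,0)--(2,1)--(3,1)--(5,0) (0,0)--(3,1);
\node[below] at (0,0) {$x$}; \node[above] at (0.3,1.6) {$z$};
\node at (1.85,1.3) {$a$}; \node[above] at (2.5,2.6) {$t$};
\node at (3.15,1.33) {$b$}; \node[above] at (4.7,1.6) {$z'$};
\node[below] at (5,0) {$y$};
\end{scope}
\end{tikzpicture}
\caption{A hook and an arch. The mouths are dashed, the basic plans are drawn
thick, and the beams are gray.}\label{fig:types}
\end{figure}

By \emph{the ear} of a hook or an arch we mean the one with tip $t$. We will use
the following values throughout.

\begin{observation}\label{obs:credits}
In a marked ear, a usable edge at the tip is a complete plan of credit $-1$ that
serves an end. The basic plans of a hook and of an arch have credit $5$ and $7$,
respectively, and they cover everything outside the ear. Adding the mouth gives
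complete plans of credit $-5$ and $-3$, respectively, which serve both ends.
\end{observation}

\begin{lemma}\label{lem:markedend}
If a regular pocket has a marked end $x$, then it is a marked ear, and the edge
joining its tip to $x$ is not usable.
\end{lemma}
\begin{proof}
The pocket is not a plain ear. If the conclusion fails, then some complete plan
of credit at least $-5$ serves $x$. As $\beta(x)=6$, this contradicts
Lemma~\ref{lem:cut}(a).
\end{proof}

\begin{lemma}\label{lem:twobeams}
At most one child of a pocket is a hook or an arch.
\end{lemma}
\begin{proof}
Suppose that both children are hooks or arches. The apex $c$ is not marked, by
Lemma~\ref{lem:markedend}. The side $xc$ sees the ear of $Q_1$, and by
Lemma~\ref{lem:beam} so does one of $cy$ and $xy$. In the same way, two of the
three sides of $xcy$ see the ear of $Q_2$. Hence some side sees both ears. This
side is a diagonal, and together with the two basic plans it forms a complete
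plan of credit at least $5+5+1-10>0$. This contradicts Lemma~\ref{lem:cut}(a).
\end{proof}

The proof of the next lemma is a case analysis, which is given in
Appendix~\ref{app}.

\begin{lemma}\label{lem:classify}
Let $Q$ be a pocket in which no inner vertex is a convex lamp. Then $Q$ is
regular. If $Q$ is a triangle, then it is a plain ear or a marked ear.
\end{lemma}

\section{Constructing the cover}\label{sec:cover}

We now show that the hypothesis of Lemma~\ref{lem:classify} always holds.

\begin{lemma}\label{lem:nolamp}
No inner vertex of a pocket is a convex lamp.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $Q$ be a pocket with the fewest vertices that has a
convex lamp as an inner vertex. We use the notation of
Definition~\ref{def:children}. By the choice of $Q$, the lamp is the apex $c$,
and Lemma~\ref{lem:classify} shows that the non-trivial children are regular.
Since $c$ is not plain, neither child is a plain ear, and a child that is a hook
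has hub $c$. The lamp $c$ sees the triangle $xcy$.

Suppose that $Q_1$ is non-trivial, and let $xbc$ be the triangle on $xc$ in any
triangulation of $Q_1$. Then
\begin{equation}\label{eq:reflex}
\angle bxc+\angle cxy\ge\pi.
\end{equation}
Indeed, otherwise all angles of the quadrilateral $xbcy$ are less than $\pi$, so
$by$ is a diagonal, and it cuts off a smaller pocket with inner vertex $c$. The
symmetric statement holds at $y$. In particular, the outer end of a non-trivial
child has bonus at least $2$ in $Q$ whenever it is served.

Call a child \emph{good} if it is trivial, or if it has a complete plan of
credit at least $-2$ that serves its outer end. The credit of a good child and
the bonus of its outer end add up to at least $0$. A child that is not good is
an arch, a hook, or a marked ear whose tip is joined to $c$ by a usable edge.
For the arch and the marked ear, Observation~\ref{obs:credits} gives a complete
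plan for which the same sum is at least $-1$.

Suppose that one child is good. If the other one is not a hook, then $w(c)=1$
makes the total at least $0$, contrary to Lemma~\ref{lem:cut}(a). If the other
one is a hook, then we use its basic plan. The total is at least $5+1$, and the
outer end of the hook is plain and sees the ear, contrary to
Lemma~\ref{lem:cut}(b).

So neither child is good. By Lemma~\ref{lem:twobeams} and symmetry, we may
assume that $Q_2$ is a marked ear $czy$ in which $cz$ is usable. There are three
possibilities for $Q_1$.

\begin{itemize}
\item \emph{$Q_1$ is an arch.} By Lemma~\ref{lem:beam}, one of the diagonals
$xy$ and $cy$ sees its ear. Add this diagonal and $cz$ to the basic plan. The
result is complete, it has credit $7+1-1-10=-3$, and it serves both $x$ and $y$.
The bonuses add up to at least $4$, contrary to Lemma~\ref{lem:cut}(a).

\item \emph{$Q_1$ is a hook $c,z_1,a,t,x$.} By~\eqref{eq:reflex} with $b=a$, the
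angle of $Q$ at $x$ is strictly between $\pi$ and $2\pi$. Thus the line $xy$
strictly separates $t$ from $c$, and the part of the beam beyond $xc$ lies
strictly on the side of $c$. Hence $y$ is not in the beam, and the ray through
$a$ does not leave $xcy$ through $xy$. By Lemma~\ref{lem:beam}(c), the beam
crosses $cy$.

By the counterpart of~\eqref{eq:reflex} at $y$, the point $x$ is not in the open
half-plane that is bounded by the line $yz$ and contains $c$. After passing $x$,
the ray from $t$ through $x$ meets $cy$ in a relative interior point, which is
in this half-plane. The ray then stays in the half-plane, so it does not leave
$czy$ through $yz$. By Lemma~\ref{lem:beam}, $cz$ sees the ear. Therefore
$\{cz_1,cz\}$ is a complete plan of credit $5$, contrary to
Lemma~\ref{lem:cut}(a).

\item \emph{$Q_1$ is a marked ear $xz_1c$ in which $cz_1$ is usable.} The plan
$X=\{cz_1,cz\}$ is complete and has credit $-1$. If both $x$ and $y$ are marked,
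then $X\cup\{xy\}$ has credit $-11$ and total bonus $12$, contrary to
Lemma~\ref{lem:cut}(a). By symmetry, we may thus assume that $y$ is not marked.

Let $P'$ be the other pocket with mouth $xy$. Declare $xy$ usable, and make $y$
a lamp of $P'$. The weight of $y$ drops from $3$ to $1$, so $w(P')\le w(P)-21$.
Take a solution $X'$ of $P'$ with $10|X'|\le w(P')+1$. Then
$10|X\cup X'|\le w(P)$, and we reach a contradiction once we show that
$X\cup X'$ is a solution of $P$.

Only the points that rely on the new lamp need attention. The set of points seen
by $X\cup X'$ and the lamps of $P$ is closed. So it is enough to consider a
point $p\in P'$ that sees $y$ in $P'$ and lies on no line through two vertices.
As $y$ is convex in $P'$, the point $p$ also sees, in $P'$, a relative interior
point of $xy$ close to $y$. Beyond that point, the line of sight enters $Q$ and
stays in the open half-plane that is bounded by the line $xy$ and contains $c$.
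By~\eqref{eq:reflex} and its counterpart, the edges $xz_1$ and $yz$ avoid this
half-plane. Hence the line of sight first meets the boundary of $P$ on $cz_1$ or
$cz$, and a member of $X$ sees $p$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labelled}]
Let $Q$ be an ear of $P$ with mouth $xy$, and let $R$ be the other pocket with
this mouth. By Lemmas~\ref{lem:classify} and~\ref{lem:nolamp}, $R$ is regular,
and $Q$ is a plain ear or a marked ear. Neither end is marked, because by
Lemma~\ref{lem:markedend} a marked end would have no usable edge. We construct a
solution $X$ with $w(P)-10|X|\ge-1$, which contradicts Assumption~\ref{ass}.
\begin{itemize}
\item Suppose that one of $Q$ and $R$ is a plain ear. The other pocket has a
complete plan $X$ of credit at least $-7$ that serves an end; if it is also a
plain ear, then take $X=\{xy\}$. The served end sees the plain ear. So $X$ is a
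solution, and $w(P)-10|X|\ge-7+9$.
\item Suppose that $Q$ is a marked ear, and $R$ is a marked ear or is sealed.
The union $X$ of their complete plans satisfies
$w(P)-10|X|\ge-1-2+w(x)+w(y)\ge-1$.
\item Suppose that $Q$ is a marked ear, and $R$ is a hook or an arch. Each of
$x$ and $y$ is either plain or an inner vertex of the pocket complementary to
the ear of $R$. Hence $w(x)=w(y)=3$ by Lemma~\ref{lem:nolamp}. The union $X$ of
the complete plans satisfies $w(P)-10|X|\ge-1-5+6$. \qedhere
\end{itemize}
\end{proof}

\section{Constructing the extremal polygons}\label{sec:lower}

In this section polygons carry no labels. We construct a polygon containing $k$
points such that no diagonal sees two of them.

\begin{definition}\label{def:trap}
A \emph{trap} of a polygon $P$ is a triangle $T\subseteq P$ with the following
properties:
\begin{itemize}
\item one corner is a vertex $u$ of $P$, and the two sides at $u$ lie on the two
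edges at $u$;
\item the third side contains an edge $tv$ of $P$;
\item $u$, $t$ and $v$ are the only vertices of $P$ in $T$.
\end{itemize}
The \emph{triple} of the trap is $\{u,t,v\}$, and its \emph{witness} is the
midpoint of $tv$. The trap is \emph{free} if $t$ is a corner of $T$, so that
$ut$ is an edge. A set of traps is \emph{separated} if their triples are
disjoint and no diagonal joins two different triples.
\end{definition}

\begin{lemma}\label{lem:trap}
A diagonal that sees the witness of a trap has an endpoint in its triple. In
particular, no diagonal sees two witnesses of a separated set of traps.
\end{lemma}
\begin{proof}
The witness sees exactly $T$. Suppose that a diagonal meets $T$ and has both
endpoints outside $T$. Then it contains the whole intersection of its line with
$T$. Every line that meets $T$ meets one of the two sides at $u$. So the
relative interior of the diagonal contains a boundary point of $P$, which is
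impossible.
\end{proof}

Theorem~\ref{thm:shermer} already provides a $13$-gon that needs four guards.
For the gluing below we need one with explicit coordinates. Let $B$ be the
polygon with the following vertices, in this order (see Figure~\ref{fig:B}):
\[
\begin{array}{llll}
s=(0,0), & u_1=(-5,9), & t_1=(-6,6), & v_1=(-3,5),\\
         & v_2=(-2,2), & t_2=(-3,4), & u_2=(-2,-1),\\
         & u_3=(2,-1), & t_3=(3,4),  & v_3=(2,2),\\
         & v_4=(3,5),  & t_4=(6,6),  & u_4=(5,9).
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.6]
\foreach \m in {1,-1}{
 \begin{scope}[xscale=\m]
 \fill[gray!25] (-5,9)--(-6,6)--(-2.727,4.909)--cycle;
 \fill[gray!25] (-2,-1)--(-3,4)--(-0.5,-1)--cycle;
 \end{scope}}
\draw[thick] (0,0)--(-5,9)--(-6,6)--(-3,5)--(-2,2)--(-3,4)--(-2,-1)--(2,-1)
 --(3,4)--(2,2)--(3,5)--(6,6)--(5,9)--cycle;
\node[below] at (0,0) {$s$};
\node[above] at (-5,9) {$u_1$}; \node[left] at (-6,6) {$t_1$};
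\node at (-3.35,4.75) {$v_1$}; \node at (-1.65,2) {$v_2$};
\node at (-3.3,3.8) {$t_2$}; \node[below] at (-2,-1) {$u_2$};
\node[above] at (5,9) {$u_4$}; \node[right] at (6,6) {$t_4$};
\node at (3.4,4.75) {$v_4$}; \node at (1.65,2) {$v_3$};
\node at (3.35,3.8) {$t_3$}; \node[below] at (2,-1) {$u_3$};
\end{tikzpicture}
\caption{The polygon $B$. Its four traps are gray.}\label{fig:B}
\end{figure}

\begin{lemma}\label{lem:B}
The polygon $B$ has four separated free traps $T_1,\dots,T_4$, where $T_i$ has
the triple $\{u_i,t_i,v_i\}$.
\end{lemma}
\begin{proof}
The ray from $t_1$ through $v_1$ meets the edge $u_1s$ in
$(-\frac{30}{11},\frac{54}{11})$, and the ray from $t_2$ through $v_2$ meets the
edge $u_2u_3$ in $(-\frac12,-1)$. These points are the third corners of $T_1$
and $T_2$. The other two traps are their mirror images.

The vertex $t_i$ sees only $T_i$, so no diagonal ends there. The segments
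$u_1v_2$ and $u_1u_2$ cross the edge $t_1v_1$, the segment $v_1u_2$ crosses the
edge $v_2t_2$, and $v_1v_2$ is an edge. The right half is symmetric. Finally,
consider a segment from $\{u_1,v_1,v_2,u_2\}$ to $\{u_3,v_3,v_4,u_4\}$. Unless
it is the edge $u_2u_3$, it passes above $s$, and hence it leaves $B$.
\end{proof}

Let $B^\circ$ be the $12$-gon obtained from $B$ by cutting off the ear
$u_1t_1v_1$. The next lemma adds three traps at the cost of ten vertices.

\begin{lemma}\label{lem:glue}
Let $P$ be a polygon with $n$ vertices and $k$ separated traps, one of which is
free. Then a projective image of $B^\circ$ can be attached to $P$ so that the
union is a polygon with $n+10$ vertices and $k+3$ separated traps, three of
which are the images of $T_2$, $T_3$ and $T_4$.
\end{lemma}
\begin{proof}
Let $T$ be the free trap, with $u,t,v$ as in Definition~\ref{def:trap}. After an
affine transformation of $P$, we have $u=(0,0)$, $t=(1,0)$ and $v=(1,1)$ in
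coordinates $(\xi,\eta)$. Then $T$ lies in the quadrant
$C=\{\xi\le1,\ \eta\ge0\}$, and $P$ coincides with $T$ in a neighborhood of the
edge $ut$. Choose $\lambda>1$ so large that the segment from $t$ to
$t'=(\frac{\lambda}{\lambda-1},0)$ meets $P$ only in $t$. The segment $ut'$ then
has a neighborhood $U$ with $P\cap U\subseteq C$.

Apply the affine map
\[
(\xi,\eta)\mapsto\Big(\frac{\xi-\eta+14}{6},\,-2\xi-\eta-1\Big)
\]
to $B^\circ$. Now $u_1=(0,0)$, $v_1=(1,0)$ and $s=(\frac73,-1)$, and every
vertex other than $u_1$ and $v_1$ has $\xi>1$. Hence the part of $B^\circ$ with
$\xi\le1$ is the triangle $S$ with corners $u_1$, $v_1$ and $(1,-\frac37)$. For
$\varepsilon>0$, consider the projective map
\[
\varphi(\xi,\eta)=\frac{(\lambda\xi,\ \varepsilon\eta)}{1+(\lambda-1)\xi}.
\]
On the half-plane $\xi\ge0$ it is injective and takes segments to segments. It
fixes $u$ and $t$, preserves the line $\xi=1$ and the sign of $\eta$, and takes
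$\{\xi>1\}$ into $\{1<\xi<\frac{\lambda}{\lambda-1}\}$. Thus
$\varphi(B^\circ)\cap C=ut$, and $\varphi(B^\circ)\subseteq U$ if $\varepsilon$
is small. It follows that $P^*=P\cup\varphi(B^\circ)$ is a polygon with $n+10$
vertices, in which $ut$ is a diagonal.

The set $T^*=T\cup\varphi(S)$ is a triangle with corner $u$ and opposite side on
the line $\xi=1$. It is a trap of $P^*$ with triple $\{u,t,v\}$. The other $k-1$
traps of $P$ and the images of $T_2,T_3,T_4$ are traps of $P^*$ as well.

No diagonal of $P^*$ crosses $ut$. Indeed, by Lemma~\ref{lem:trap} such a
diagonal would end at $v$. However, a ray from $v$ through a relative interior
point of $ut$ hits the edge $u\varphi(s)$ in a relative interior point, without
passing a vertex. Hence every diagonal other than $ut$ is a diagonal of $P$ or
of $\varphi(B^\circ)$. By the hypothesis and Lemma~\ref{lem:B}, the $k+3$ traps
are separated.
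\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge4$ there is a polygon with $n$ vertices that cannot be covered by
fewer than $\lfloor\frac{3n+1}{10}\rfloor$ diagonal guards.
\end{theorem}
\begin{proof}
Let $k=\lfloor\frac{3n+1}{10}\rfloor$. We may assume that $k\ge2$. Put
$j=\lceil\frac{k-1}{3}\rceil$, so that $3j-1\le k\le3j+1$ and $n\ge3k+j$.
Starting from $B$, apply Lemma~\ref{lem:glue} $j-1$ times, always at the trap
$T_4$ of the latest copy. We obtain a polygon with $10j+3$ vertices and $3j+1$
separated traps. From now on, the names of vertices and traps refer to the last
copy.

If $n>3k+j$, then replace the edge $t_2v_2$ by a flat convex chain that bulges
outwards and has $n-3k-j$ new vertices. The witness of $T_2$ and the new
vertices see only points of $T_2$ and of the added cap. Hence every new diagonal
has both endpoints among $u_2,t_2,v_2$ and the new vertices. By
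Lemma~\ref{lem:trap}, it sees no other witness. So it is still true that no
diagonal sees two witnesses.

If $k=3j$, then cut along $sv_3$ and discard the vertices $v_4,t_4,u_4$. If
$k=3j-1$, then cut along $su_2$ and discard $u_3,t_3,v_3$ as well. Cutting
creates neither new diagonals nor new lines of sight. In each case we are left
with $n$ vertices and $k$ witnesses, no two of which are seen by the same
diagonal.
\end{proof}

Theorems~\ref{thm:labelled} and~\ref{thm:lower} together prove
Theorem~\ref{thm:main}.

\appendix

\section{Proof postponed from Section~\ref{sec:types}}\label{app}

We work under Assumption~\ref{ass}. First we exclude three small configurations.

\begin{lemma}\label{lem:small}
The following statements hold in $P$.
\begin{enumerate}[label=(\alph*)]
\item There is no pocket $x,t,c,y$ in which $xtc$ is a plain ear.
\item Suppose that a pocket consists of a plain ear $xtc$, the triangle $xcy$,
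and a marked ear $czy$ in which $zy$ is usable. Then the beam of $xtc$ does not
cross $cz$.
\item Suppose that a pocket consists of a hook $x,z,a,t,c$ with hub $x$ and a
triangle $xcy$, where $cy$ is an edge. Then the beam of $atc$ does not cross
$cy$.
\end{enumerate}
\end{lemma}
\begin{proof}
In~(a), the empty plan would have credit $6$, and $x$ would see the whole
pocket. This contradicts Lemma~\ref{lem:cut}(b).

Suppose that~(b) fails. Then $c$ is convex by Lemma~\ref{lem:beam}(b). If the
quadrilateral $xczy$ has an angle less than $\pi$ at $y$, then $xz$ is a
diagonal. In this case $\{xz\}$ is a complete plan of credit $5$, contrary to
Lemma~\ref{lem:cut}(a). Otherwise the plan $\{zy\}$ has credit $5$ and
$\beta(y)\ge2$. As $x$ sees the ear $xtc$, this contradicts
Lemma~\ref{lem:cut}(b).

Suppose that~(c) fails. Again $c$ is convex. If the quadrilateral $xacy$ has an
angle less than $\pi$ at $x$, then $ay$ is a diagonal, and the pocket $a,t,c,y$
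contradicts~(a). Otherwise $\{xz,xc\}$ is a complete plan with credit $-2$ and
$\beta(x)\ge2$, contrary to Lemma~\ref{lem:cut}(a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classify}]
We use induction on the number of vertices of $Q$, with the notation of
Definition~\ref{def:children}. Suppose first that $Q$ is a triangle. If $c$ is
marked, then $Q$ is a marked ear. Otherwise the empty plan has credit $3$, so it
is not complete by Lemma~\ref{lem:cut}(a). Hence all three vertices are plain.

Now let at least one child be non-trivial. By induction, the non-trivial
children are regular. Call a child \emph{easy} if it is trivial, a marked ear,
or sealed. For an easy child we fix a complete plan as in
Definition~\ref{def:children}, Observation~\ref{obs:credits}, or
Definition~\ref{def:types}; its credit is $0$, $-1$, or at least $-2$,
respectively. Case~1 deals with a marked apex. In the other cases $c$ is not
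marked, so $w(c)=3$. By Lemma~\ref{lem:twobeams}, the cases are exhaustive up to
exchanging the children.

\paragraph{Case 1: $c$ is marked.}
We may assume that a usable edge at $c$ belongs to $Q_2$. By
Lemma~\ref{lem:markedend}, $Q_2$ is trivial, so $cy$ is usable. By the same
lemma, $Q_1$ is a marked ear $xzc$ in which $zc$ is not usable, so $xz$ is
usable. The plan $\{xz,cy\}$ is complete, has credit $-2$, and serves both ends.
Thus $Q$ is sealed.

\paragraph{Case 2: $Q_1$ is a plain ear $xtc$.}
The child $Q_2$ is non-trivial by Lemma~\ref{lem:small}(a).
\begin{itemize}
\item If $Q_2$ is a plain ear, then $\{xy\}$ is a complete plan of credit $-1$,
so $Q$ is sealed.
\item Suppose that $Q_2$ has a complete plan of credit at least $-5$ that serves
$c$. Since $c$ sees $xtc$ and $xcy$, this is a complete plan for $Q$ of credit
at least $-5+6$, contrary to Lemma~\ref{lem:cut}(a).
\item By Observation~\ref{obs:credits}, the only remaining possibility is that
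$Q_2$ is a marked ear $czy$ in which $zy$ is usable. The plan $\{zy\}$ for $Q$
has credit $5$ and covers everything outside $xtc$. By Lemma~\ref{lem:cut}(a),
$zy$ does not see the ear $xtc$. Hence, by Lemma~\ref{lem:beam}, the beam either
crosses $xy$, or crosses $cy$ and then $cz$. The latter is excluded by
Lemma~\ref{lem:small}(b). So $Q$ is a hook with hub $y$.
\end{itemize}

\paragraph{Case 3: $Q_1$ is an arch and $Q_2$ is easy.}
If $Q_2$ is trivial, then the complete plan of $Q_1$ is a complete plan for $Q$
of credit $-3+3$, contrary to Lemma~\ref{lem:cut}(a). Otherwise both $xy$ and
$cy$ are diagonals, and one of them sees the ear of $Q_1$ by
Lemma~\ref{lem:beam}. Add it to the union of the basic plan of $Q_1$ and the
plan of $Q_2$. The result is complete, serves $x$ and $y$, and has credit at
least $7+3-2-10=-2$. Thus $Q$ is sealed.

\paragraph{Case 4: $Q_1$ is a hook and $Q_2$ is easy.}
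Let $X$ be the union of the basic plan of $Q_1$ and the plan of $Q_2$. It covers
everything outside the ear of $Q_1$, and its credit is at least $5+3-2=6$. If
the hub were $c$, then $x$ would be plain and would see the ear, contrary to
Lemma~\ref{lem:cut}(b). So $Q_1$ is a hook $x,z,a,t,c$ with hub $x$.

By Lemma~\ref{lem:cut}(a), no member of $X$ sees the ear $atc$. In particular,
$X$ does not serve the plain vertex $c$. This leaves two possibilities.
\begin{itemize}
\item \emph{$Q_2$ is trivial.} By Lemmas~\ref{lem:beam} and~\ref{lem:small}(c),
$xy$ sees the ear. The plan $\{xz,xy\}$ is complete and has credit $-2$, so $Q$
is sealed.
\item \emph{$Q_2$ is a marked ear $cz'y$ with plan $\{z'y\}$.} If the beam of
$atc$ crosses $xy$, then $Q$ is an arch. Suppose that it does not. Since $z'y$
does not see the ear, Lemma~\ref{lem:beam} shows that the beam crosses $cy$ and
then $cz'$, and that $c$ is convex.

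If the quadrilateral $xacy$ has an angle less than $\pi$ at $x$, then $ay$ is a
diagonal, and the pocket $a,t,c,z',y$ contradicts Lemma~\ref{lem:small}(b). If
the quadrilateral $xcz'y$ has an angle less than $\pi$ at $y$, then $xz'$ is a
diagonal, and the pocket $x,z,a,t,c,z'$ contradicts Lemma~\ref{lem:small}(c).
Hence $Q$ has angle at least $\pi$ at both ends. The complete plan
$\{xz,z'y,xc\}$ has credit $-3$ and total bonus at least $4$, contrary to
Lemma~\ref{lem:cut}(a).
\end{itemize}

\paragraph{Case 5: both children are easy.}
The plan of a non-trivial easy child serves a vertex of $xcy$, so the union of
the two plans is a complete plan for $Q$. Unless both children are sealed, its
credit is at least $-2-1+3=0$, contrary to Lemma~\ref{lem:cut}(a). If both are
sealed, then the union has credit at least $-1$ and serves $x$ and $y$. Thus $Q$
is sealed.
\end{proof}

\end{document}
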